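\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{leftmargin=2.2em,itemsep=3pt,topsep=4pt,label=\textup{(\alph*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\norm}[1]{\|#1\|}
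\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\MO}{MO}

\title[Schatten limits through finite differences]
{Schatten limits of Toeplitz semi-commutators through finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Qin recently determined, for $0<p<\infty$, the bounded symbols $f$ on
$\C^n$ such that the semi-commutator $T_f^{(t)}T_g^{(t)}-T_{fg}^{(t)}$ on a
weighted Fock space tends to zero in the Schatten class $\cS_p$ for every
bounded $g$. This answered a question of Hu and Virtanen. We give a short
proof of the whole classification. Sufficiency follows from one inequality,
which bounds the Schatten norm by an average of $L^p$ norms of products of
finite differences of $f$ and $g$. Necessity follows by testing on explicit
zero-free functions and applying the uniform boundedness principle. We use no
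criterion for boundedness or Schatten membership of Hankel operators. The
proof also gives a new form of the answer: for $p\geq1$, the limit holds
exactly when the functions $|h|^{-2n}|f(\cdot+h)-f|^p$, $0<|h|\leq1$, form a
relatively weakly compact subset of $L^1$.
\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Setting and problem}
Throughout, $d=2n\geq2$ and $\C^n=\R^d$ carries Lebesgue measure. The weight
$\varphi$ is a real $C^2$ function on $\C^n$ whose real Hessian satisfies
\begin{equation}\label{eq:weight}
 mI\leq\Hess_{\R}\varphi\leq MI
\end{equation}
for some constants $0<m\leq M<\infty$. For $t>0$, let $L_t^2$ be the $L^2$
space of the measure $t^{-n}e^{-2\varphi(z/\sqrt t)}\,dz$, let
$\mathcal F_t^2$ be its subspace of entire functions, and let $P_t$ be the
orthogonal projection onto $\mathcal F_t^2$. A symbol $f\in L^\infty$ defines
a Toeplitz operator $T_f^{(t)}u=P_t(fu)$ and a Hankel operator
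$H_f^{(t)}u=fu-P_t(fu)$ on $\mathcal F_t^2$. The failure of
$f\mapsto T_f^{(t)}$ to be multiplicative is measured by
\begin{equation}\label{eq:factor}
 D_t(f,g)=T_f^{(t)}T_g^{(t)}-T_{fg}^{(t)}
 =-\bigl(H_{\overline f}^{(t)}\bigr)^*H_g^{(t)}.
\end{equation}

Operator norm estimates for $D_t(f,g)$ as $t\to0^+$, with Gaussian weight and
regular symbols, go back to Coburn \cite{Coburn}. Bauer, Coburn, and Hagger
\cite{BCH} showed that $g$ may be any bounded function when $f$ has vanishing
mean oscillation. For the weights \eqref{eq:weight}, Hu and Virtanen
\cite[Section 6]{HV23} found all $f$ such that $\norm{D_t(f,g)}\to0$ for every
bounded $g$. They then asked about the Schatten classes $\cS_p$. Put
$\norm{A}_{\cS_p}=\infty$ when $A\notin\cS_p$, and set
$$
 \cA_p=\Bigl\{f\in L^\infty:\ \lim_{t\to0^+}\norm{D_t(f,g)}_{\cS_p}=0
 \text{ for each }g\in L^\infty\Bigr\},\qquad 0<p<\infty.
$$

\begin{problem}[{\cite[p.~2075]{HV23}}]
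Describe $\cA_2$ and, more generally, $\cA_p$.
\end{problem}

Qin \cite{Qin} solved this problem for every $p$. That solution, the only one
we know, starts from the Schatten theory of a single Hankel operator. This
theory is due to Luecking \cite{Luecking} on the Bergman space and to Hu and
Virtanen \cite{HV22} on Fock spaces; see \cite{LWX} for recent developments.
Our purpose is to give a shorter proof, which estimates the product in
\eqref{eq:factor} directly.

\subsection{Main results}
We write $\norm{\cdot}_p$ for the norm of $L^p=L^p(\R^d)$ and $\nabla f$ for
the real gradient in the sense of distributions. The main theorem is the
following.

\begin{theorem}[{Qin \cite[Theorem 1.1]{Qin}}]\label{thm:main}
Assume \eqref{eq:weight}, and let $f\in L^\infty$.
\begin{enumerate}
\item For $0<p<d$, we have $f\in\cA_p$ if and only if $f$ is constant almost
everywhere.
\item We have $f\in\cA_d$ if and only if $\nabla f\in L^d$.
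\item For $d<p<\infty$, we have $\cA_d\subseteq\cA_p$. If $\nabla f\in L^p$,
then
$$
 \sup_{\norm{g}_\infty\leq1}\norm{D_t(f,g)}_{\cS_p}
 \leq Ct^{1/2-n/p}\norm{\nabla f}_p\longrightarrow0\qquad(t\to0^+),
$$
with $C$ depending only on $n,m,M,p$.
\end{enumerate}
\end{theorem}

The exact description of $\cA_p$ for $p>d$ needs more notation. For
$u\in L^\infty$ and a ball $B=B(z,r)$, let $u_B$ be the mean of $u$ on $B$,
let $\mathcal O(B)$ be the space of holomorphic functions on $B$, and put
$$
 G_{1,r}(u)(z)=\inf_{\Phi\in\mathcal O(B)}\frac1{|B|}\int_B|u-\Phi|,
 \qquad
 \MO_{1,r}(u)(z)=\frac1{|B|}\int_B|u-u_B|.
$$
We write $\Delta_hu=u(\cdot+h)-u$ for $h\in\R^d$. As in \cite{Qin}, $\cW$
denotes the class of relatively weakly compact subsets of $L^1$.

\begin{theorem}\label{thm:weak}
Assume \eqref{eq:weight}. For $1\leq p<\infty$ and $f\in L^\infty$, the
following are equivalent.
\begin{enumerate}
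\item $f\in\cA_p$.
\item $\{r^{-d}G_{1,r}(\overline f)^p:0<r<r_0\}\in\cW$ for some $r_0>0$.
\item $\{r^{-d}\MO_{1,r}(f)^p:0<r<r_0\}\in\cW$ for some $r_0>0$.
\item $\{|h|^{-d}|\Delta_hf|^p:0<|h|\leq1\}\in\cW$.
\end{enumerate}
\end{theorem}

The equivalence of (a), (b), and (c) for $p\geq2$ is
\cite[Theorem 1.2]{Qin}. Condition (d) appears to be new. These two theorems
make up the classification. We do not revisit the two-sided uniform estimate,
the examples, or the other quantization models treated in \cite{Qin}.

\subsection{Proof strategy and organization}
All sufficient conditions come from the inequality
$$
 \norm{D_{r^2}(f,g)}_{\cS_p}\leq Cr^{-d/p}\iint e^{-c|x|-c|y|}
 \norm{\Delta_{rx}f\cdot\Delta_{ry}g}_p\,dx\,dy
$$
of Proposition \ref{prop:upper}. The two symbols stay under one $L^p$ norm,
and $\Delta_{ry}g$ tends to zero locally in measure for every bounded $g$.
The limit therefore follows from dominated convergence, even at $p=d$. In
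\cite[Section 4]{Qin}, the critical case uses the boundedness and Schatten
criteria for Hankel operators, a splitting of $g$ into three parts, an
estimate for separated supports, and an approximation of $f$ by logarithmic
cutoffs. None of these is needed here. We prove the inequality by combining
Jensen's and Bessel's inequalities. This is the classical way to bound a
Toeplitz operator with an $L^p$ symbol; see \cite{Berezin} and
\cite[Lemma 3.1]{IVW}. We have not found the bilinear form in the literature.
Frank \cite{Frank} has recently proved bilinear Schatten bounds for the
commutators $[a(X),b(-i\nabla)]$ by other methods.

For necessity we keep Qin's plan: bound the analytic distance of
$\overline f$, mollify, and apply Liouville's theorem or a singular integral
estimate. We also borrow two devices from \cite[Lemmas 3.2 and 5.2]{Qin},
namely averaging over signs and representing trace pairings by $L^1$
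densities. The holomorphic approximant, a quotient of two functions in the
Fock space, comes from \cite{Luecking,HV22}. Our changes are to put the signs
into the density and to replace reproducing kernels by explicit zero-free
functions. One lemma then serves both theorems. There is no Baire argument,
no construction of test symbols, no average over lattices, and no lower bound
for the reproducing kernel.

In Theorem \ref{thm:weak} we pass from (b) to (d) by a dyadic telescoping sum,
of the kind familiar from Besov spaces \cite{Triebel}. Together with the
inequality above, this replaces the analytic decomposition, the stability of
$\cW$ under singular integrals and maximal functions, and the smoothing at two
scales in \cite[Section 5]{Qin}.

No result of \cite{Qin} is used. Apart from textbook analysis, we quote only
the kernel decay \eqref{eq:kernel} and the Calder\'on--Zygmund inequality
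\eqref{eq:CZ}, both of which are also used there. Section \ref{sec:prelim}
contains the preliminaries. Sections \ref{sec:necessary} and
\ref{sec:sufficient} prove Theorem \ref{thm:main}, and Section \ref{sec:weak}
proves Theorem \ref{thm:weak}.

\section{Notation and preliminaries}\label{sec:prelim}
Unless stated otherwise, $1\leq p<\infty$ and $t=r^2$. Constants implied by
$\lesssim$ depend only on $n,m,M,p$.

\subsection{Translations and weak derivatives}
We call a sequence $(\gamma_j)$ \emph{null} if it is bounded in $L^\infty$ and
tends to zero in measure on every ball. Dominated convergence then gives
\begin{equation}\label{eq:null}
 \norm{\gamma_jF}_p\longrightarrow0\qquad\text{for each }F\in L^p.
\end{equation}
Since translation is continuous in $L^1_{\rm loc}$, the sequence
$(\Delta_{h_j}g)$ is null whenever $g\in L^\infty$ and $h_j\to0$.

If $f\in L^\infty$ and $\nabla f\in L^p$, then almost everywhere
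\begin{equation}\label{eq:ftc}
 \Delta_hf=\int_0^1h\cdot\nabla f(\cdot+\tau h)\,d\tau.
\end{equation}
Hence $\norm{\Delta_hf}_p\leq|h|\norm{\nabla f}_p$, and
$r^{-1}\Delta_{rx}f\to x\cdot\nabla f$ in $L^p$ as $r\to0^+$ for each
$x\in\R^d$.

\subsection{Schatten norms and the kernel estimate}
Every bounded operator $A$ on a Hilbert space satisfies
\begin{equation}\label{eq:schatten}
 \norm{A}_{\cS_p}=\sup\Bigl(\sum_j|\langle Au_j,v_j\rangle|^p\Bigr)^{1/p},
\end{equation}
where the supremum is over pairs of finite orthonormal systems $(u_j)$,
$(v_j)$, and both sides may be infinite \cite[Proposition 2.6]{Simon}.

Multiplication by $r^{-n}e^{-\varphi(z/r)}$ is unitary from $L_t^2$ onto $L^2$
and commutes with multiplication by symbols. We use it to move all operators
to $L^2$, and we write $H_f$ for $H_f^{(t)}$. The Fock space becomes
$$
 \cH_r=\{u\in L^2:ue^{\varphi(\cdot/r)}\text{ is entire}\},
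$$
and $P_t$ becomes the orthogonal projection $\Pi_r$ onto $\cH_r$. By
\eqref{eq:factor},
\begin{equation}\label{eq:form}
 \langle D_t(f,g)u,v\rangle=-\langle H_gu,H_{\overline f}v\rangle
 =-\langle gu,H_{\overline f}v\rangle,\qquad u,v\in\cH_r.
\end{equation}

Let $K$ be the reproducing kernel of $\mathcal F_1^2$. There are $C,c>0$,
depending only on $n,m,M$, such that
$|K(z,w)|\leq Ce^{\varphi(z)+\varphi(w)-c|z-w|}$. This is due to Christ
\cite{Christ} for $n=1$ and to Delin \cite{Delin} in general, and it is stated
in this form in \cite[Lemma 2.2]{HV23}. By dilation, the integral kernel of
$\Pi_r$ is
$\kappa_r(z,w)=r^{-d}K(z/r,w/r)e^{-\varphi(z/r)-\varphi(w/r)}$, so that
\begin{equation}\label{eq:kernel}
 |\kappa_r(z,w)|\lesssim r^{-d}e^{-c|z-w|/r}.
\end{equation}
For an orthonormal system $(u_j)$ in $\cH_r$, Bessel's inequality gives
\begin{equation}\label{eq:bessel}
 \sum_j|u_j(z)|^2\leq\kappa_r(z,z)\lesssim r^{-d}.
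\end{equation}

\subsection{Zero-free peak functions}
For $\xi,a\in\C^n$, put
$$
 \ell_\xi(\zeta)=\varphi(\xi)
   +2\sum_{j=1}^n\partial_{z_j}\varphi(\xi)(\zeta_j-\xi_j),
 \qquad
 k_a(z)=r^{-n}e^{\ell_{a/r}(z/r)-\varphi(z/r)}.
$$
Such exponentials are standard for convex weights. They occur in the formulas
of Berndtsson and Andersson \cite{BA} and in the proof of
\cite[Lemma 5.12]{Qin}. The function $\ell_\xi$ is entire, and its real part
is the first order Taylor polynomial of $\varphi$ at $\xi$. Thus
\eqref{eq:weight} gives
\begin{equation}\label{eq:peak}
 r^{-n}e^{-M|z-a|^2/(2r^2)}\leq|k_a(z)|\leq r^{-n}e^{-m|z-a|^2/(2r^2)}.
\end{equation}
In particular, $k_a\in\cH_r$, and $u/k_a$ is entire for every $u\in\cH_r$.

\begin{lemma}\label{lem:diagonal}
If $J\subset r\Z^d$ is finite and $A$ is a bounded operator on $\cH_r$, then
$$
 \sum_{a\in J}|\langle Ak_a,k_a\rangle|^p\lesssim\norm{A}_{\cS_p}^p.
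$$
\end{lemma}
\begin{proof}
By \eqref{eq:peak}, $\sum_{a\in J}|k_a|\lesssim r^{-n}$ and
$\norm{k_a}_1\lesssim r^n$. Define $S:\ell^2(J)\to\cH_r$ by
$Sb=\sum_ab_ak_a$. The Cauchy--Schwarz inequality gives
$$
 \norm{Sb}_2^2\leq\int\Bigl(\sum_a|b_a|^2|k_a|\Bigr)\Bigl(\sum_a|k_a|\Bigr)
 \lesssim\sum_a|b_a|^2.
$$
Hence $\norm{S^*AS}_{\cS_p}\lesssim\norm{A}_{\cS_p}$. Now apply
\eqref{eq:schatten} to $S^*AS$ and the standard basis of $\ell^2(J)$.
\end{proof}

\subsection{Analytic distance and derivatives}
Let $u\in L^\infty$. The function $G_{1,r}(u)$ is an infimum of continuous
functions of $z$, so it is measurable. If $\phi\in C_c(B(z,r))$ satisfies
$\int\phi\Phi=0$ for all $\Phi\in\mathcal O(B(z,r))$, then
$\int u\phi=\int(u-\Phi)\phi$ for all such $\Phi$, and therefore
\begin{equation}\label{eq:annihilate}
 \Bigl|\int u\phi\Bigr|\lesssim r^d\norm{\phi}_\infty G_{1,r}(u)(z).
\end{equation}
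Fix a radial function $\eta\in C_c^\infty(B(0,1/2))$ with $\eta\geq0$ and
$\int\eta=1$, and put $\eta_r=r^{-d}\eta(\cdot/r)$. We write
$\dbar u=(\partial_{\overline z_j}u)_{j=1}^n$.

For $1<p<\infty$, the Calder\'on--Zygmund inequality states that
\begin{equation}\label{eq:CZ}
 \norm{\nabla v}_p\lesssim\norm{\dbar v}_p,\qquad v\in C_c^\infty(\C^n).
\end{equation}
For $n=1$ this is in \cite[Chapter III, Section 1.3]{Stein}. The general case
follows by applying it in each variable $z_j$ and integrating over the others.
Its use for bounded symbols goes back to \cite[Lemma 5.1]{HV23}.

\begin{lemma}\label{lem:derivative}
Let $u\in L^\infty$.
\begin{enumerate}
\item We have $|\dbar(u*\eta_r)|\lesssim r^{-1}G_{1,r}(u)$.
\item If $u$ is smooth and $p\geq d$, then
$\norm{\nabla u}_p\lesssim\norm{\dbar u}_p+\norm{u}_\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use \eqref{eq:annihilate} with
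$\phi(w)=(\partial_{\overline z_j}\eta_r)(z-w)$. Integration by parts shows
that $\phi$ annihilates holomorphic functions, and
$\norm{\phi}_\infty\lesssim r^{-d-1}$.

For (b), fix $\chi\in C_c^\infty$ equal to one on the unit ball. Applying
\eqref{eq:CZ} to $\chi(\cdot/R)u$ gives
$$
 \norm{\nabla u}_{L^p(B(0,R))}
 \lesssim\norm{\dbar u}_p+R^{d/p-1}\norm{u}_\infty.
$$
Let $R\to\infty$.
\end{proof}

\section{Integrable densities and necessary conditions}\label{sec:necessary}
Given $f\in L^\infty$, we write
$$
 F_r=r^{-d/p}G_{1,r}(\overline f).
$$

\subsection{The testing lemma}
For a measurable set $E$, let
$$
 \theta_{E,r}(z)=\frac{|E\cap B(z,6nr)|}{|B(z,6nr)|}.
$$
For Theorem \ref{thm:main} we will need only that $\theta_{E,r}\leq1$.

\begin{lemma}\label{lem:test}
Let $f\in L^\infty$, $r>0$, and let $E$ be bounded and measurable. There is
$q\in L^1$ such that
\begin{align}
 \Bigl|\int gq\Bigr|&\lesssim\norm{D_{r^2}(f,g)}_{\cS_p}
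 \qquad\text{for all }g\in L^\infty,\label{eq:test1}\\
 \norm{F_r}_{L^p(E)}&\lesssim\int\theta_{E,r}^{1/p}\,|q|.\label{eq:test2}
\end{align}
\end{lemma}
\begin{proof}
For $a\in r\Z^d$, put
$$
 Q_a=a+[0,r)^d,\qquad B_a=B(a,4nr),\qquad
 q_a=k_a\overline{H_{\overline f}k_a}\in L^1.
$$
The function $\Phi_a=\Pi_r(\overline fk_a)/k_a$ is entire, and
$|q_a|=|k_a|^2|\overline f-\Phi_a|$. By \eqref{eq:peak}, we have
$r^{-d}\lesssim|k_a|^2$ on $B_a$. Since $B(z,r)\subset B_a$ for $z\in Q_a$,
it follows that
$$
 G_{1,r}(\overline f)\lesssim\int_{B_a}|q_a|\qquad\text{on }Q_a.
$$
Let $J$ be the finite set of $a$ such that $Q_a$ meets $E$, and put
$\lambda_a=(r^{-d}|E\cap Q_a|)^{1/p}$. With $1/p+1/p'=1$, duality provides
numbers $b_a\geq0$ such that $\norm{b}_{\ell^{p'}(J)}\leq1$ and
\begin{equation}\label{eq:dual}
 \norm{F_r}_{L^p(E)}
 \lesssim\Bigl(\sum_{a\in J}\Bigl(\lambda_a\int_{B_a}|q_a|\Bigr)^p\Bigr)^{1/p}
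 =\sum_{a\in J}\int_{B_a}\lambda_ab_a|q_a|.
\end{equation}

For $\varepsilon\in\{-1,1\}^J$, put
$q^\varepsilon=\sum_{a\in J}\varepsilon_ab_aq_a$. By \eqref{eq:form},
$$
 \int gq^\varepsilon
 =-\sum_{a\in J}\varepsilon_ab_a\langle D_{r^2}(f,g)k_a,k_a\rangle.
$$
H\"older's inequality and Lemma \ref{lem:diagonal} show that every
$q^\varepsilon$ satisfies \eqref{eq:test1}.

Let $\E$ denote the average over $\varepsilon$. Since
$b_aq_a=\E(\varepsilon_aq^\varepsilon)$, we have
$b_a|q_a|\leq\E|q^\varepsilon|$ pointwise. Also
$\lambda_a\lesssim\theta_{E,r}^{1/p}$ on $B_a$, because
$Q_a\subset B(z,6nr)$ for $z\in B_a$. The overlap of the balls $B_a$ is
bounded in terms of $n$, so \eqref{eq:dual} yields
$$
 \norm{F_r}_{L^p(E)}\lesssim\E\int\theta_{E,r}^{1/p}\,|q^\varepsilon|.
$$
Hence some $q^\varepsilon$ satisfies \eqref{eq:test2}.
\end{proof}

\subsection{Necessary conditions}

\begin{proposition}\label{prop:bounded}
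If $f\in\cA_p$, then $\limsup_{r\to0^+}\norm{F_r}_p<\infty$.
\end{proposition}
\begin{proof}
Otherwise there are $r_j\to0$ and balls $E_j$ with
$\norm{F_{r_j}}_{L^p(E_j)}\to\infty$. Let $q_j$ be the functions given by
Lemma \ref{lem:test}. By \eqref{eq:test1}, $\int gq_j\to0$ for every
$g\in L^\infty$. The uniform boundedness principle gives
$\sup_j\norm{q_j}_1<\infty$, which contradicts \eqref{eq:test2}.
\end{proof}

\begin{proposition}\label{prop:regular}
Suppose $f\in L^\infty$ and $\limsup_{r\to0^+}\norm{F_r}_p<\infty$. If $p<d$,
then $f$ is constant almost everywhere. If $p=d$, then $\nabla f\in L^d$.
\end{proposition}
\begin{proof}
Put $u=\overline f$ and $u_r=u*\eta_r$. Then
$\norm{u_r}_\infty\leq\norm{f}_\infty$, and $u_r\to u$ in $L^1_{\rm loc}$ as
$r\to0^+$. Lemma \ref{lem:derivative}(a) gives
$$
 \norm{\dbar u_r}_p\lesssim r^{d/p-1}\norm{F_r}_p.
$$
If $p<d$, the right side tends to zero, so $\dbar u=0$ in distributions. Each
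$u_r$ is then a bounded entire function, hence constant, and so $u$ is
constant almost everywhere.

If $p=d$, Lemma \ref{lem:derivative}(b) shows that $\nabla u_r$ stays bounded
in $L^d$ as $r\to0^+$. Since $d>1$, its distributional limit $\nabla u$ belongs
to $L^d$.
\end{proof}

\section{A difference estimate and sufficiency}\label{sec:sufficient}
\subsection{The Schatten estimate}
Let $c$ be the constant in \eqref{eq:kernel}.

\begin{proposition}\label{prop:upper}
For all $f,g\in L^\infty$ and $r>0$,
\begin{equation}\label{eq:upper}
 \norm{D_{r^2}(f,g)}_{\cS_p}\lesssim r^{-d/p}
 \iint_{\R^d\times\R^d}e^{-c|x|-c|y|}
 \norm{\Delta_{rx}f\cdot\Delta_{ry}g}_p\,dx\,dy.
\end{equation}
\end{proposition}
\begin{proof}
For $u\in\cH_r$, the identity $u=\Pi_ru$ gives
$$
 H_gu(z)=\int\bigl(g(z)-g(w)\bigr)\kappa_r(z,w)u(w)\,dw.
$$
Substituting $w=z+ry$ and using \eqref{eq:kernel}, we obtain
$$
 |H_gu(z)|\lesssim\int e^{-c|y|}\,|\Delta_{ry}g(z)|\,|u(z+ry)|\,dy.
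$$
The same bound holds with $\overline f$ in place of $g$. Let $(u_j)$ and
$(v_j)$ be finite orthonormal systems in $\cH_r$. By \eqref{eq:form},
\begin{equation}\label{eq:entries}
 |\langle D_{r^2}(f,g)u_j,v_j\rangle|\lesssim
 \iint e^{-c|x|-c|y|}\Bigl(\int W\sigma_j\,dz\Bigr)dx\,dy,
\end{equation}
where, for each $(x,y)$,
$$
 W(z)=|\Delta_{rx}f(z)\,\Delta_{ry}g(z)|,\qquad
 \sigma_j(z)=|v_j(z+rx)\,u_j(z+ry)|.
$$
The Cauchy--Schwarz inequality gives $\int\sigma_j\leq1$ and, together with
\eqref{eq:bessel}, $\sum_j\sigma_j\lesssim r^{-d}$. By Jensen's inequality,
$$
 \sum_j\Bigl(\int W\sigma_j\Bigr)^p\leq\int W^p\sum_j\sigma_j
 \lesssim r^{-d}\norm{W}_p^p.
$$
Take the $\ell^p$ norm over $j$ in \eqref{eq:entries} and apply Minkowski's
integral inequality. Formula \eqref{eq:schatten} then gives \eqref{eq:upper}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
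Schatten norms and quasi-norms decrease as the exponent increases, so the
classes $\cA_p$ increase with $p$. This gives the inclusion in (c). It also
reduces necessity in (a) to the range $1\leq p<d$. Necessity in (a) and (b)
now follows from Propositions \ref{prop:bounded} and \ref{prop:regular}.
Conversely, $D_t(f,g)=0$ when $f$ is constant, which completes (a).

If $\nabla f\in L^p$, then \eqref{eq:ftc} gives
\begin{equation}\label{eq:majorant}
 \norm{\Delta_{rx}f\cdot\Delta_{ry}g}_p
 \leq2r|x|\,\norm{\nabla f}_p\norm{g}_\infty.
\end{equation}
Insert this in \eqref{eq:upper}. Since $r^{1-d/p}=t^{1/2-n/p}$, we obtain the
estimate in (c).

Finally, let $\nabla f\in L^d$ and $g\in L^\infty$. For fixed $x$ and $y$,
$$
 r^{-1}\norm{\Delta_{rx}f\cdot\Delta_{ry}g}_d
 \leq2\norm{g}_\infty\norm{r^{-1}\Delta_{rx}f-x\cdot\nabla f}_d
   +\norm{(x\cdot\nabla f)\,\Delta_{ry}g}_d.
$$
As $r\to0^+$, the first term on the right tends to zero by \eqref{eq:ftc} and
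the second by \eqref{eq:null}. By \eqref{eq:majorant}, the left side is at
most $2|x|\norm{\nabla f}_d\norm{g}_\infty$. Dominated convergence in
\eqref{eq:upper}, with $p=d$, gives $\norm{D_t(f,g)}_{\cS_d}\to0$. This
completes (b).
\end{proof}

\section{Equi-integrability and the criterion for fixed symbols}
\label{sec:weak}
\subsection{Equi-integrable families}
Call a family $\mathscr F$ \emph{$p$-equi-integrable} if it is bounded in
$L^p$ and
\begin{equation}\label{eq:equi}
 \lim_{\delta\to0^+}\sup_{F\in\mathscr F}\sup_{|E|\leq\delta}
   \norm{F}_{L^p(E)}=0,\qquad
 \lim_{R\to\infty}\sup_{F\in\mathscr F}\norm{F}_{L^p(\{|z|>R\})}=0.
\end{equation}
The Dunford--Pettis theorem \cite[Theorem 4.30]{Brezis} says that $\cW$
consists of the $1$-equi-integrable families. Thus $\mathscr F$ is
$p$-equi-integrable exactly when $\{|F|^p:F\in\mathscr F\}\in\cW$. Adding one
$L^p$ function to a family does not affect this property.

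\begin{lemma}\label{lem:equi}
Let $\mathscr F$ be bounded in $L^p$.
\begin{enumerate}
\item If $\mathscr F$ is $p$-equi-integrable and $(\gamma_j)$ is null, then
$\sup_{F\in\mathscr F}\norm{\gamma_jF}_p\to0$.
\item If $\mathscr F$ is not $p$-equi-integrable, there are
$F^{(j)}\in\mathscr F$ and bounded measurable sets $E_j$ such that
$(\mathbf1_{E_j})$ is null and $\inf_j\norm{F^{(j)}}_{L^p(E_j)}>0$.
\item Let $\mathscr F$ be $p$-equi-integrable and fix $C>0$. Consider all
measurable functions whose modulus is at most an integral
$\int|F^{(\tau)}(\cdot+h_\tau)|\,d\nu(\tau)$, where
$F^{(\tau)}\in\mathscr F$, $|h_\tau|\leq1$, and $\nu$ is a positive measure of
mass at most $C$. These functions form a $p$-equi-integrable family.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), fix $\delta,R>0$. The sets $E_j=\{|z|\leq R:|\gamma_j(z)|>\delta\}$
satisfy $|E_j|\to0$, and
$$
 \norm{\gamma_jF}_p\leq\delta\norm{F}_p+\norm{\gamma_j}_\infty
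 \bigl(\norm{F}_{L^p(E_j)}+\norm{F}_{L^p(\{|z|>R\})}\bigr).
$$
Take the supremum over $F$, let $j\to\infty$, and then let $\delta\to0^+$ and
$R\to\infty$.

In (b), one of the limits in \eqref{eq:equi} fails. This provides $F^{(j)}$
and $E_j$ with $|E_j|\leq1/j$ or $E_j\subset\{|z|>j\}$. Intersect each $E_j$
with a large enough ball.

Part (c) follows from Minkowski's integral inequality, since translation by
$h_\tau$ preserves measure and maps $\{|z|>R\}$ into $\{|z|>R-1\}$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Put $\alpha=d/p$. Conditions (b), (c), and (d) assert the
$p$-equi-integrability of the functions $F_r$, $r^{-\alpha}\MO_{1,r}(f)$, and
$|h|^{-\alpha}\Delta_hf$, respectively.

\smallskip\noindent
(a)$\Rightarrow$(b). By Proposition \ref{prop:bounded}, the family
$\{F_r:0<r\leq r_0\}$ is bounded in $L^p$ for some $r_0>0$. Suppose it is not
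$p$-equi-integrable. Lemma \ref{lem:equi}(b) gives $r_j\in(0,r_0]$ and bounded
sets $E_j$ such that $(\mathbf1_{E_j})$ is null and
\begin{equation}\label{eq:contra}
 \inf_j\norm{F_{r_j}}_{L^p(E_j)}>0.
\end{equation}
Restricting holomorphic functions to smaller balls shows that
$F_{r_j}\leq(r_0/r_j)^{d+\alpha}F_{r_0}$. Since
$\norm{F_{r_0}}_{L^p(E_j)}\to0$ by \eqref{eq:null}, we must have $r_j\to0$.

Let $q_j$ be given by Lemma \ref{lem:test} for $r_j$ and $E_j$. By (a) and
\eqref{eq:test1}, $q_j\to0$ weakly in $L^1$, so the family $\{q_j\}$ is
$1$-equi-integrable. For each $R>0$, Fubini's theorem gives
$$
 \int_{B(0,R)}\theta_{E_j,r_j}\leq|E_j\cap B(0,R+6nr_0)|\longrightarrow0,
$$
so $(\theta_{E_j,r_j}^{1/p})$ is null. By Lemma \ref{lem:equi}(a) with
exponent one, the right side of \eqref{eq:test2} tends to zero. This
contradicts \eqref{eq:contra}.

\smallskip\noindent
(b)$\Rightarrow$(d). If $p<d$, then $f$ is constant by Proposition
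\ref{prop:regular}. If $p=d$, that proposition gives $\nabla f\in L^d$, and
(d) follows from \eqref{eq:ftc} and Lemma \ref{lem:equi}(c).

Suppose $p>d$, so that $0<\alpha<1$. Put $u=\overline f$ and
$s_j=2^{-j-1}r_0$ for $j\geq0$, and set
$$
 U=u*\eta_{s_0},\qquad \psi_j=\eta_{s_{j+1}}-\eta_{s_j},\qquad v_j=u*\psi_j.
$$
Then $u=U+\sum_{j\geq0}v_j$ almost everywhere. Since $F_{s_0}\in L^p$, the two
parts of Lemma \ref{lem:derivative} give $\nabla U\in L^p$.

The function $\psi_j$ is radial, has integral zero, and is supported in
$B(0,s_j/2)$. For $|h|\leq s_j/2$, the function $w\mapsto\psi_j(z+h-w)$
therefore belongs to $C_c(B(z,s_j))$, and it annihilates
$\mathcal O(B(z,s_j))$ by the mean value property. Moreover,
$\norm{\psi_j}_\infty\lesssim s_j^{-d}$ and
$\norm{\Delta_h\psi_j}_\infty\lesssim|h|s_j^{-d-1}$. Thus
\eqref{eq:annihilate} gives
$$
 |v_j|\lesssim s_j^\alpha F_{s_j},\qquad
 |\Delta_hv_j|\lesssim\frac{|h|}{s_j}\,s_j^\alpha F_{s_j}
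 \quad\text{if }|h|\leq s_j/2.
$$
Use the first bound at $z$ and $z+h$ when $|h|>s_j/2$, and the second bound
otherwise. For $0<|h|\leq1$, we obtain almost everywhere
$$
 \frac{|\Delta_hf|}{|h|^\alpha}\lesssim
 \int_0^1|\nabla U(\cdot+\tau h)|\,d\tau
 +\sum_{j\geq0}\min\Bigl\{\Bigl(\frac{s_j}{|h|}\Bigr)^{\alpha},
   \Bigl(\frac{|h|}{s_j}\Bigr)^{1-\alpha}\Bigr\}
   \bigl(F_{s_j}+F_{s_j}(\cdot+h)\bigr).
$$
The sum of the minima is at most
$(1-2^{-\alpha})^{-1}+(1-2^{\alpha-1})^{-1}$. Lemma \ref{lem:equi}(c), applied
to the family consisting of $|\nabla U|$ and the $F_{s_j}$, proves (d).

\smallskip\noindent
(d)$\Rightarrow$(c)$\Rightarrow$(b). Comparing $f$ on $B(z,r)$ with the
constant $f(z)$ gives
$$
 r^{-\alpha}\MO_{1,r}(f)\leq\frac2{|B(0,r)|}
 \int_{B(0,r)}|h|^{-\alpha}|\Delta_hf|\,dh.
$$
So (c), with $r_0=1$, follows from (d) and Lemma \ref{lem:equi}(c). Constants
are holomorphic, so $G_{1,r}(\overline f)\leq\MO_{1,r}(f)$, and (c) implies
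(b).

\smallskip\noindent
(d)$\Rightarrow$(a). Fix $g\in L^\infty$, and let $r_j\to0$ with
$0<r_j\leq1$. For fixed $x\neq0$ and $y$, the sequence $(\Delta_{r_jy}g)$ is
null. Hence (d) and Lemma \ref{lem:equi}(a) give
$$
 r_j^{-\alpha}\norm{\Delta_{r_jx}f\cdot\Delta_{r_jy}g}_p\longrightarrow0.
$$
By (d), there is also $A<\infty$ with $\norm{\Delta_hf}_p\leq A|h|^\alpha$ for
$|h|\leq1$. Cutting $r_jx$ into $\lceil|x|\rceil$ equal steps, each of length
at most $r_j$, we get
$$
 r_j^{-\alpha}\norm{\Delta_{r_jx}f\cdot\Delta_{r_jy}g}_p
 \leq2A(1+|x|)\norm{g}_\infty.
$$
Dominated convergence in \eqref{eq:upper} gives
$\norm{D_{r_j^2}(f,g)}_{\cS_p}\to0$. Thus $f\in\cA_p$.
\end{proof}

\begin{remark}
The H\"older condition in \cite[Theorem 1.5]{Qin} can be read off directly.
Let $f$ have compact support and be H\"older continuous of exponent $\beta$,
where $d/p\leq\beta\leq1$. The functions in (d) are bounded by a fixed
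multiple of the indicator of a ball, so $f\in\cA_p$. Also
$\norm{\Delta_hf}_p\leq C_f|h|^\beta$ for all $h$, so \eqref{eq:upper} gives
$\norm{D_t(f,g)}_{\cS_p}\leq C_f'\,t^{\beta/2-n/p}\norm{g}_\infty$.
\end{remark}

\end{document}
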